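\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,booktabs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\kk{\Bbbk}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\bb{\mathbf{b}}
\newcommand\bc{\mathbf{c}}
\newcommand\bC{\mathbf{C}}
\newcommand\bsf{\mathbf{f}}
\newcommand\bF{\mathbf{F}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}

\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title[Cyclotomic wreath product algebras]{A short proof of the basis and Frobenius theorems for cyclotomic wreath product algebras}
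\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Savage's theorem that the cyclotomic quotients of an affine wreath product algebra have monomial bases and are Frobenius superalgebras with an explicit Nakayama automorphism.  This theorem contains two conjectures of Kleshchev and Muth.  Our argument starts from the defining relations and includes the basis theorem for the affine algebra.  It uses no divided differences, no Bruhat order, and no induction on the rank.  It is valid over every commutative ring, with no restriction on the Nakayama automorphism.
\end{abstract}

\subjclass[2020]{Primary: 20C08; Secondary: 16S35, 16W70}
\keywords{Wreath product algebra, Frobenius algebra, cyclotomic quotient, basis theorem, Nakayama automorphism}

\maketitle
\thispagestyle{empty}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
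%%%%%%%%%%%%%%%%%%%%%%

Degenerate affine Hecke algebras, affine Sergeev algebras \cite{Naz97}, wreath Hecke algebras \cite{WW08}, and affine zigzag algebras \cite{KM19} belong to a single family.  Its members, the \emph{affine wreath product algebras} $\cA_n(F)$, are attached to Frobenius superalgebras $F$.  They arose in Heisenberg categorification \cite{RS17} and were studied systematically by Savage \cite{Sav20}.

The principal result of \cite{Sav20}, which settled two conjectures of Kleshchev and Muth, concerns the quotient of $\cA_n(F)$ by a suitable monic polynomial $\chi$ of degree $d$ in the generator $x_1$.  It has two parts.
\begin{enumerate}
  \item \label{intro:basis} The monomials $x^\alpha \bb \pi$ with all $\alpha_i < d$ form a basis of the quotient \cite[Th.~6.11]{Sav20}.  Here $\bb$ runs over a basis of $F^{\otimes n}$ and $\pi$ runs over $S_n$.
  \item \label{intro:Frob} The quotient is a Frobenius superalgebra.  Its Nakayama automorphism fixes $S_n$ and the $x_i$, and acts on each copy of $F$ as the $d$-th power of the Nakayama automorphism of $F$ \cite[Th.~6.15]{Sav20}.
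\end{enumerate}
Both depend on the basis theorem for $\cA_n(F)$ itself \cite[Th.~4.6]{Sav20}.  The purpose of the current paper is to give a simpler proof of all three statements.  We do not revisit the other topics of \cite{Sav20}, such as the center and the simple modules.

Let us recall the existing arguments.  In \cite{KM19,Sav20}, the affine basis theorem is proved by letting the simple transpositions act through deformed divided differences and then verifying the Coxeter relations.  A general criterion for basis theorems of this kind is given by Lai, Nakano, and Xiang \cite{LNX24}, and Minets \cite{Min26} has recently derived from it a much more convenient one.  The proof of \ref{intro:basis} in \cite{Sav20} follows Kleshchev \cite[\S7.5]{Kle05}.  It describes the cyclotomic ideal in a series of seven lemmas, the last of which is a double induction on $n$ and on the exponent of $x_n$.  The same scheme is used in the quantum setting in \cite{RS20}.  For \ref{intro:Frob}, nondegeneracy is obtained in \cite{Sav20} from the Bruhat and lexicographic orders, and the image of $x_1$ under the Nakayama automorphism from a case-by-case calculation that involves expanding $x_2^d$ in the basis.

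After some preliminaries in Section~\ref{sec:prelim}, we prove the affine basis theorem in Section~\ref{sec:affine} (Theorem~\ref{theo:affine}).  We use a module on which $S_n$ acts by left multiplication, so that there are no Coxeter relations to check.  The only issue is whether the $x_i$ commute.  The other relations force $S_n$ to permute the commutators $[x_i,x_j]$, and this reduces the question to a subspace on which the answer is evident.

In Section~\ref{sec:cyclotomic} we turn to cyclotomic quotients.  Since $\chi$ commutes with the leading term of each of its $S_n$-conjugates, these conjugates commute with one another modulo lower terms of the cyclotomic ideal.  This yields \ref{intro:basis} directly (Theorem~\ref{theo:basis}).  Most of \ref{intro:Frob} can then be read off from the associated graded algebra.  For the one remaining identity, we span the top degree by elements divisible by $x_1^{d-1}$ on both sides, so that a single application of the relation $\chi=0$ suffices (Theorem~\ref{theo:Frobenius}).  No result of the papers above is used in the proofs.  Moreover, the assumptions made in \cite{Sav20} on the characteristic, on the order and diagonalizability of the Nakayama automorphism, and on the factorization of $\chi$ are not needed.

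\subsection*{Relation to earlier work}

Several of our ingredients are known.  Lemmas~\ref{lem:t} and~\ref{lem:JM} are contained in \cite{Sav20}, and the Frobenius structure on a wreath product used in Lemma~\ref{lem:truncated} appears in \cite{RS17}; we include their proofs.  When $F=\kk$, the fact that subtracting Jucys--Murphy elements from the $x_i$ gives generators permuted by $S_n$ is used in \cite{KN06}, and a variant goes back to Drinfeld \cite{Dri86}.  Trading $d$-th powers in a monomial basis for generators of an ideal is the device by which Jacobson treats restricted enveloping algebras \cite[Ch.~V]{Jac62}, where those generators are central.  Lifting a Frobenius form from an associated graded algebra goes back to Bongale \cite{Bon67} (see also \cite{LT19}).  This approach was applied to degenerate cyclotomic Hecke algebras by Brundan and Kleshchev \cite[App.~A]{BK08} and to their Yokonuma analogs by Cui \cite{Cui16}, and the first half of our proof of Theorem~\ref{theo:Frobenius} follows it.  The simplifications that we have not seen elsewhere are the use of Lemmas~\ref{lem:commutator} and~\ref{lem:ideal} and the choice of the elements \eqref{eq:h}.

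%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries\label{sec:prelim}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We fix a commutative ring $\kk$ and an integer $n \ge 1$.

\subsection{Superalgebras and filtrations}

Algebras are associative unital $\kk$-superalgebras, and tensor products obey the sign rule.  We write $\bar a$ for the parity of a homogeneous element $a$, and we set $[a,b] = ab-ba$.

All filtrations $M_{\le 0} \subseteq M_{\le 1} \subseteq \dotsb$ are exhaustive, with $M_{\le -1} = 0$.  The \emph{symbol} of $a \in M_{\le m}$ in degree $m$ is its image $\gr_m a$ in $M_{\le m}/M_{\le m-1}$.  Suppose that the symbols of a family of elements form a basis of $\gr M$.  Then, by induction on $m$, the members of degree at most $m$ form a basis of $M_{\le m}$, and so the whole family is a basis of $M$.  We use this without further comment.

\subsection{Frobenius algebras}

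A \emph{Frobenius algebra} is an algebra $F$ with a finite homogeneous basis $B$ and an even linear \emph{trace map} $\tr \colon F \to \kk$ such that the pairing $(f,g) \mapsto \tr(fg)$ is perfect, that is, has invertible Gram matrix.  We fix such an algebra.  Its \emph{Nakayama automorphism} $\psi$ is the even algebra automorphism determined by
\[
  \tr(fg) = (-1)^{\bar f \bar g} \tr(g \psi(f)), \quad f,g \in F.
\]
Taking $g=1$ shows that $\tr \circ \psi = \tr$.  The left dual basis is defined by $\tr(b^\vee c) = \delta_{b,c}$ for $b,c \in B$.  Thus $b^\vee$ has the same parity as $b$, and
\begin{equation} \label{eq:expand}
  \sum_{b \in B} \tr(b^\vee f) b = f = \sum_{b \in B} \tr(fb) b^\vee, \quad f \in F.
\end{equation}
An additional $\N$-grading on $F$ plays no role in the proofs; see Remark~\ref{rem:graded}.

\subsection{Wreath product algebras}

The group $S_n$ acts on the $n$-th tensor power of any algebra by superpermutations, denoted $p \mapsto {}^\pi p$.  In the corresponding smash product we have $\pi p = {}^\pi p\, \pi$.  Let
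\[
  W = F^{\otimes n} \rtimes S_n.
\]
We write $s_{i,j}$ for the transposition of $i$ and $j$, and $s_i = s_{i,i+1}$.  For $f \in F$, let $f_i \in F^{\otimes n}$ be the copy of $f$ in the $i$-th factor, and let $\psi_i$ be the automorphism of $F^{\otimes n}$ that applies $\psi$ to that factor.  Define the even elements
\[
  t_{i,j} = \sum_{b \in B} b_i (b^\vee)_j, \quad i \ne j.
\]
Clearly ${}^\pi t_{i,j} = t_{\pi(i),\pi(j)}$.

\begin{lem} \label{lem:t}
  For $i \ne j$ and $\bsf \in F^{\otimes n}$, we have
  \begin{gather}
    \psi_j(t_{i,j}) = t_{j,i}, \label{eq:t-flip} \\
    \bsf\, t_{i,j} s_{i,j} = t_{i,j} s_{i,j}\, \psi_j(\bsf). \label{eq:t-commute}
  \end{gather}
\end{lem}

\begin{proof}
  Identify the $\kk$-module $F \otimes F$ with $\End_\kk F$ by letting $f \otimes g$ act as $h \mapsto f \tr(gh)$.  By \eqref{eq:expand}, $t_{1,2}$ is the identity map.  So is $\psi_2^{-1}(t_{2,1}) = \sum_b (-1)^{\bar b} b^\vee \otimes \psi^{-1}(b)$, since it sends $h$ to $\sum_b \tr(hb) b^\vee$.  Furthermore, $f_1 t_{1,2}$ and $t_{1,2} f_2$ are both left multiplication by $f$.  Applying the homomorphism $f \otimes g \mapsto f_i g_j$ gives \eqref{eq:t-flip} and
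  \[
    f_i t_{i,j} = t_{i,j} f_j.
  \]
  In particular $\psi(f)_j t_{j,i} = t_{j,i} \psi(f)_i$, and applying $\psi_j^{-1}$ gives $f_j t_{i,j} = t_{i,j} \psi(f)_i$.  Finally, $f_k$ commutes with $t_{i,j}$ for $k \ne i,j$.  Hence \eqref{eq:t-commute} holds on generators of $F^{\otimes n}$.
\end{proof}

Let $\kk[u] \ltimes F$ be the skew polynomial algebra in an even variable $u$, with $fu = u\psi(f)$.  For $d \ge 1$, set $R = (\kk[u] \ltimes F)/(u^d)$, and define
\[
  Q = (\kk[u] \ltimes F)^{\otimes n}, \qquad
  G = Q \rtimes S_n, \qquad
  G^{(d)} = G/(u_1^d,\dotsc,u_n^d) = R^{\otimes n} \rtimes S_n.
\]
These algebras are graded by total degree in the $u_i$.  For $\alpha \in \N^n$, we write $u^\alpha = u_1^{\alpha_1} \dotsm u_n^{\alpha_n}$ and $|\alpha| = \sum_i \alpha_i$, and we write $\alpha < d$ if $\alpha_i < d$ for all $i$.  The elements $u^\alpha \bb \pi$, with $\alpha \in \N^n$, $\bb \in B^{\otimes n}$, and $\pi \in S_n$, form a basis of $G$.  Those with $\alpha < d$ form a basis of $G^{(d)}$, whose top degree is therefore
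\[
  N = n(d-1).
\]

\begin{lem} \label{lem:truncated}
  The algebra $G^{(d)}$ is Frobenius, with trace map
  \[
    \tau(u^\alpha \bsf \pi) = \delta_{\alpha,(d-1,\dotsc,d-1)}\, \delta_{\pi,1} \tr^{\otimes n}(\bsf).
  \]
  Its Nakayama automorphism fixes $S_n$ and the $u_i$, and acts on $F^{\otimes n}$ as $(\psi^d)^{\otimes n}$.
\end{lem}

\begin{proof}
  Define $\tr_R(u^k f) = \delta_{k,d-1} \tr(f)$.  This pairs $u^k F$ with $u^\ell F$ trivially unless $k+\ell = d-1$, in which case
  \[
    \tr_R(u^k f u^\ell g)
    = \tr \big( \psi^\ell(f) g \big)
    = (-1)^{\bar f \bar g} \tr \big( \psi^k(g) \psi^d(f) \big)
    = (-1)^{\bar f \bar g} \tr_R \big( u^\ell g\, u^k \psi^d(f) \big).
  \]
  So $R$ is Frobenius, with Nakayama automorphism $\eta(u^k f) = u^k \psi^d(f)$.  Since $\tr_R$ is even, $\tr_R^{\otimes n}$ is an $S_n$-invariant trace map for $R^{\otimes n}$, with Nakayama automorphism $\eta^{\otimes n}$.  Both assertions now follow from the identity
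  \[
    \tau(p \pi\, q \sigma)
    = \delta_{\pi\sigma,1} \tr_R^{\otimes n} (p\, {}^\pi q)
    = (-1)^{\bar p \bar q}\, \tau \big( q \sigma\, \eta^{\otimes n}(p) \pi \big),
    \quad p,q \in R^{\otimes n},\ \pi,\sigma \in S_n. \qedhere
  \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Affine wreath product algebras\label{sec:affine}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we show that the affine wreath product algebra is a filtered deformation of $G$.

\subsection{Definition}

\begin{defin}[{\cite[Def.~3.1]{Sav20}}] \label{def:affine}
  The \emph{affine wreath product algebra} $\cA = \cA_n(F)$ is generated by the algebra $W$ and pairwise commuting even elements $x_1,\dotsc,x_n$, subject to the \emph{cross relations}
  \begin{align}
    \bsf x_i &= x_i \psi_i(\bsf), && \bsf \in F^{\otimes n},\ 1 \le i \le n, \label{rel:F} \\
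    s_i x_j &= x_j s_i, && 1 \le i < n,\ j \ne i,i+1, \label{rel:far} \\
    s_i x_i &= x_{i+1} s_i - t_{i,i+1}, && 1 \le i < n. \label{rel:near}
  \end{align}
\end{defin}

Multiplying \eqref{rel:near} by $s_i$ on both sides gives
\begin{equation} \label{rel:near2}
  s_i x_{i+1} = x_i s_i + t_{i+1,i}.
\end{equation}
Let $P_{\le m} \subseteq \cA$ be the span of the monomials $x^\alpha$ with $|\alpha| \le m$.  Relations \eqref{rel:F}--\eqref{rel:near2} show that $W P_{\le 1} = P_{\le 1} W$.  Since $P_{\le m} = (P_{\le 1})^m$, we obtain an algebra filtration
\begin{equation} \label{eq:filtration}
  \cA_{\le m} := W P_{\le m} = P_{\le m} W.
\end{equation}

\subsection{The cross relations}

The \emph{Jucys--Murphy elements} of $W$ are
\begin{equation} \label{eq:JM}
  J_k = \sum_{i<k} t_{i,k} s_{i,k}, \quad 1 \le k \le n.
\end{equation}

\begin{lem} \label{lem:JM}
  The cross relations hold in $W$ with $J_k$ in place of $x_k$.
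\end{lem}

\begin{proof}
  Relation \eqref{rel:F} follows from \eqref{eq:t-commute}.  Conjugation by $s_i$ permutes the summands of $J_j$ when $j \ne i,i+1$, and it sends $J_i$ to $J_{i+1} - t_{i,i+1} s_i$.  This gives \eqref{rel:far} and \eqref{rel:near}.
\end{proof}

\begin{lem} \label{lem:commutator}
  Let $X_1,\dotsc,X_n$ be linear operators on a $W$-module, not assumed to commute, that satisfy the cross relations.  Then
  \[
    \pi [X_i,X_j] = [X_{\pi(i)},X_{\pi(j)}] \pi, \quad \pi \in S_n,\ 1 \le i,j \le n.
  \]
\end{lem}

\begin{proof}
  We may assume that $i \ne j$ and that $\pi = s = s_k$.  Suppose first that one of the indices, say $j$, is neither $k$ nor $k+1$.  Then $X_j$ commutes with $s$, $t_{k,k+1}$, and $t_{k+1,k}$, and hence with $sX_i - X_{s(i)}s$.  Therefore
  \[
    s[X_i,X_j] = [sX_i,X_j] = [X_{s(i)}s,X_j] = [X_{s(i)},X_j]s.
  \]
  It remains to treat $\{i,j\} = \{k,k+1\}$.  By \eqref{rel:near} and \eqref{rel:near2},
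  \[
    s X_k X_{k+1} = X_{k+1} X_k s + X_{k+1} t_{k+1,k} - t_{k,k+1} X_{k+1}.
  \]
  The last two terms cancel by \eqref{rel:F} and \eqref{eq:t-flip}.  Thus conjugation by the involution $s$ interchanges $X_k X_{k+1}$ and $X_{k+1} X_k$, as required.
\end{proof}

\subsection{Basis theorem}

\begin{theo}[Affine basis theorem] \label{theo:affine}
  There is an isomorphism of graded algebras $G \to \gr \cA$ given by $w \mapsto w$, $w \in W$, and $u_i \mapsto \gr_1 x_i$.  In particular, the elements $x^\alpha \bb \pi$, with $\alpha \in \N^n$, $\bb \in B^{\otimes n}$, and $\pi \in S_n$, form a basis of $\cA$.
\end{theo}

\begin{proof}
  Let $W$ act on $G = \bigoplus_\pi \pi Q$ by left multiplication, and define operators $Y_1,\dotsc,Y_n$ on $G$ by
  \[
    Y_i(\pi q) = \pi (u_k - J_k) q, \quad \text{where } k = \pi^{-1}(i), \qquad \pi \in S_n,\ q \in Q.
  \]
  By construction, $\sigma Y_i = Y_{\sigma(i)} \sigma$ for $\sigma \in S_n$.  Since $u_k$ and $J_k$ both satisfy \eqref{rel:F}, we also have
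  \[
    \bsf\, Y_i(\pi q)
    = \pi (u_k - J_k)\, \psi_k \big( {}^{\pi^{-1}} \bsf \big) q
    = Y_i \big( \psi_i(\bsf) \pi q \big), \quad \bsf \in F^{\otimes n}.
  \]
  So the $Y_i$ satisfy the cross relations with the term $t_{i,i+1}$ deleted.  By Lemma~\ref{lem:JM}, the operators $X_i = Y_i + J_i$ therefore satisfy the cross relations themselves.

  For $q \in Q$ we have $X_i q = u_i q \in Q$.  Thus every commutator $[X_i,X_j]$ vanishes on $Q$, and hence on every $\pi Q$ by Lemma~\ref{lem:commutator}.  It follows that $G$ is an $\cA$-module, with $x_i$ acting as $X_i$.

  The elements $\bb \pi x^\alpha$ of $\cA$ send $1 \in G$ to the elements $\bb \pi u^\alpha$, which form a basis of $G$.  So they are linearly independent, and by \eqref{eq:filtration} those with $|\alpha| \le m$ form a basis of $\cA_{\le m}$.  The defining relations of $\cA$ show that the homomorphism $G \to \gr \cA$ is well defined, and we have just seen that it takes a basis to a basis.
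\end{proof}

From now on we identify $\gr \cA$ with $G$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cyclotomic quotients\label{sec:cyclotomic}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we show that a cyclotomic quotient of level $d$ is a filtered deformation of $G^{(d)}$, and we deduce its Frobenius structure.

\subsection{Cyclotomic wreath product algebras}

Let $S_n^1 = \langle s_2,\dotsc,s_{n-1} \rangle$ be the stabilizer of $1$ in $S_n$.  Fix $d \ge 1$ and an element
\begin{equation} \label{eq:chi}
  \chi = x_1^d + x_1^{d-1} \bc_1 + \dotsb + x_1 \bc_{d-1} + \bc_d \in \cA,
\end{equation}
where each $\bc_k \in F^{\otimes n}$ is even, is fixed by $S_n^1$ and by $\psi_1,\dotsc,\psi_n$, and satisfies $\bsf \bc_k = \bc_k \psi_1^k(\bsf)$ for all $\bsf \in F^{\otimes n}$.  By \eqref{rel:F} and \eqref{rel:far}, we have
\begin{equation} \label{eq:chi-commute}
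  x_j \chi = \chi x_j, \quad
  \pi \chi = \chi \pi, \quad
  \bsf \chi = \chi \psi_1^d(\bsf),
  \qquad 1 \le j \le n,\ \pi \in S_n^1,\ \bsf \in F^{\otimes n}.
\end{equation}
The associated \emph{cyclotomic wreath product algebra}, of \emph{level} $d$, is
\begin{equation} \label{eq:H}
  \cH = \cA / \cA \chi \cA.
\end{equation}
It is filtered by the images $\cH_{\le m}$ of the $\cA_{\le m}$.  (We omit level zero, where the quotient vanishes.)

\begin{eg} \label{eg:Savage}
  This includes all the algebras $\cA_n^\bC(F)$ of \cite[\S6.2]{Sav20}.  To see this, let $F_\psi^{(k)}$ be the span of the homogeneous $\psi$-invariant $f \in F$ such that $gf = (-1)^{\bar f \bar g} f \psi^k(g)$ for all $g \in F$, and let $\bF_1^{(k)}$ be the space of $S_n^1$-invariants in $F_\psi^{(k)} \otimes (F_\psi^{(0)})^{\otimes (n-1)}$.  Then $\cA_n^\bC(F)$ is the quotient of $\cA$ by a homogeneous element $\chi_\bC$ that is a product of factors $x_1^k - \bc$ with $\bc \in \bF_1^{(k)}$.  These spaces commute with $x_1$ and satisfy $\bF_1^{(k)} \bF_1^{(\ell)} \subseteq \bF_1^{(k+\ell)}$.  So $\chi_\bC$ has the form \eqref{eq:chi} with $\bc_k \in \bF_1^{(k)}$.  By homogeneity the $\bc_k$ are even, and hence they satisfy our conditions.
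\end{eg}

\subsection{Basis theorem}

For $1 \le i \le n$, define
\begin{equation} \label{eq:chi_i}
  \chi_i = \pi \chi \pi^{-1}, \quad \text{where } \pi \in S_n \text{ satisfies } \pi(1) = i.
\end{equation}
By \eqref{eq:chi-commute}, this does not depend on the choice of $\pi$, and so $\sigma \chi_i \sigma^{-1} = \chi_{\sigma(i)}$ for all $\sigma \in S_n$.  The symbol of $\chi_i$ is $\pi u_1^d \pi^{-1} = u_i^d$.  Set
\begin{equation} \label{eq:I}
  I_m = \sum_{i=1}^n \cA_{\le m} \chi_i, \quad m \ge -1.
\end{equation}

\begin{lem} \label{lem:ideal}
  For $k,\ell,m \ge 0$ and $1 \le i,j \le n$, we have
  \[
    \cA_{\le k} I_m \cA_{\le \ell} \subseteq I_{k+m+\ell}
    \quad \text{and} \quad
    [\chi_i,\chi_j] \in I_{d-1}.
  \]
  In particular, $\cA \chi \cA = \bigcup_m I_m$.
\end{lem}

\begin{proof}
  We have $\chi F^{\otimes n} \pi = F^{\otimes n} \pi \chi_{\pi^{-1}(1)}$, and so $I_m = \cA_{\le m} \chi W$.  Then \eqref{eq:filtration} and \eqref{eq:chi-commute} give
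  \[
    I_m = \cA_{\le m} \chi W = W P_{\le m} \chi W = W \chi P_{\le m} W = W \chi \cA_{\le m},
  \]
  which implies the first assertion.  For the second, conjugation by $S_n$ allows us to assume that $i=1$.  Since $\chi$ commutes with $x_j$,
  \[
    [\chi,\chi_j] = [\chi, \chi_j - x_j^d] \in \chi \cA_{\le d-1} + \cA_{\le d-1} \chi \subseteq I_{d-1}. \qedhere
  \]
\end{proof}

\begin{theo}[Cyclotomic basis theorem] \label{theo:basis}
  The images of the elements
  \[
    x^\alpha \bb \pi, \quad \alpha < d,\ \bb \in B^{\otimes n},\ \pi \in S_n,
  \]
  form a basis of $\cH$.  Furthermore, the natural map $G \to \gr \cH$ induces an isomorphism $G^{(d)} \to \gr \cH$.
\end{theo}

\begin{proof}
  For $\beta \in \N^n$, write $\chi^\beta = \chi_1^{\beta_1} \dotsm \chi_n^{\beta_n}$, and consider the elements
  \begin{equation} \label{eq:adapted}
    x^\alpha \bb \pi \chi^\beta, \quad \alpha < d,\ \bb \in B^{\otimes n},\ \pi \in S_n,\ \beta \in \N^n.
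  \end{equation}
  Their symbols, in degree $|\alpha| + d|\beta|$, are
  \[
    u^\alpha \bb \pi u^{d\beta} = u^{\alpha + d\gamma} \big( \psi_1^{d\gamma_1} \dotsm \psi_n^{d\gamma_n} \big)(\bb)\, \pi,
    \quad \text{where } \gamma_i = \beta_{\pi^{-1}(i)}.
  \]
  These form a basis of $G$, because every element of $\N^n$ is uniquely of the form $\alpha + d\gamma$ with $\alpha < d$.  Hence \eqref{eq:adapted} is a basis of $\cA$, and its members with $|\alpha| + d|\beta| \le m$ span $\cA_{\le m}$.

  Let $K \subseteq \cA \chi \cA$ be the span of the elements \eqref{eq:adapted} with $\beta \ne 0$.  We show that $I_m \subseteq K$ by induction on $m$, starting from $I_{-1} = 0$.  The module $I_m$ is spanned by the products $x^\alpha \bb \pi \chi^\beta \chi_i$ with $|\alpha| + d|\beta| \le m$.  In such a product, move the last factor $\chi_i$ to the left past all the factors $\chi_j$ with $j > i$.  The result lies in $K$.  By Lemma~\ref{lem:ideal}, each exchange alters the product by an element of
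  \[
    \cA_{\le k} [\chi_j,\chi_i] \cA_{\le \ell} \subseteq I_{k+\ell+d-1}, \quad \text{for some $k,\ell$ with } k + \ell \le m-d.
  \]
  This error lies in $I_{m-1} \subseteq K$, which completes the induction.

  Thus $\cA \chi \cA = K$.  Consequently, the images of the $x^\alpha \bb \pi$ with $\alpha < d$ and $|\alpha| \le m$ form a basis of $\cH_{\le m}$ for every $m$.  The map $G \to \gr \cH$ kills the symbols $u_i^d$ of the $\chi_i$, and the induced map on $G^{(d)}$ takes a basis to a basis.
\end{proof}

\subsection{Frobenius algebra structure}

Theorem~\ref{theo:basis} gives an even linear map $\tr_\chi \colon \cH \to \kk$ with
\begin{equation} \label{eq:trace}
  \tr_\chi(x^\alpha \bsf \pi) = \delta_{\alpha,(d-1,\dotsc,d-1)}\, \delta_{\pi,1} \tr^{\otimes n}(\bsf),
  \quad \alpha < d,\ \bsf \in F^{\otimes n},\ \pi \in S_n.
\end{equation}

\begin{theo} \label{theo:Frobenius}
  The map $\tr_\chi$ makes $\cH$ a Frobenius superalgebra.  Its Nakayama automorphism $\nu$ satisfies
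  \[
    \nu(x_i) = x_i, \quad
    \nu(\bsf) = (\psi^d)^{\otimes n}(\bsf), \quad
    \nu(\pi) = \pi,
    \qquad 1 \le i \le n,\ \bsf \in F^{\otimes n},\ \pi \in S_n.
  \]
  In particular, $\cH$ is symmetric (that is, $\nu = \id$) whenever $\psi^d = \id$.
\end{theo}

\begin{proof}
  We have $\cH = \cH_{\le N}$, where $N = n(d-1)$.  Identifying $\gr \cH$ with $G^{(d)}$, we have $\tr_\chi = \tau \circ \gr_N$.  Hence, for $a \in \cH_{\le \ell}$ and $a' \in \cH_{\le m}$,
  \begin{equation} \label{eq:trace-gr}
    \tr_\chi(aa') =
    \begin{cases}
      0 & \text{if } \ell + m < N, \\
      \tau(\gr_\ell a \cdot \gr_m a') & \text{if } \ell + m = N.
    \end{cases}
  \end{equation}
  Form the Gram matrix of $\tr_\chi$ in the basis of Theorem~\ref{theo:basis}, listing the rows by increasing degree and the columns by decreasing degree.  By \eqref{eq:trace-gr}, it is block triangular, and its block diagonal part is the Gram matrix of $\tau$.  So it is invertible by Lemma~\ref{lem:truncated}, and $\cH$ is Frobenius.

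  Applying \eqref{eq:trace-gr} with $\{\ell,m\} = \{0,N\}$ and Lemma~\ref{lem:truncated}, we see that $\nu$ acts on $W = \cH_{\le 0}$ as stated.  In particular, $\nu$ fixes $t_{i,i+1}$, by two applications of \eqref{eq:t-flip}.  Since $x_{i+1} = s_i x_i s_i + t_{i,i+1} s_i$, it remains to prove that $\nu(x_1) = x_1$, that is,
  \begin{equation} \label{eq:goal}
    \tr_\chi(x_1 h) = \tr_\chi(h x_1) \quad \text{for all } h \in \cH.
  \end{equation}
  For $h \in \cH_{\le N-1}$, this again follows from \eqref{eq:trace-gr} and Lemma~\ref{lem:truncated}.  So we need only check \eqref{eq:goal} on elements whose symbols span the degree $N$ part of $G^{(d)}$.

  For $\bsf \in F^{\otimes n}$ and $\pi \in S_n$, set $p = \prod_{j \ne 1, \pi(1)} x_j^{d-1}$ and
  \begin{equation} \label{eq:h}
    h =
    \begin{cases}
      x_1^{d-1} p\, \bsf \pi & \text{if } \pi(1) = 1, \\
      x_1^{d-1} p\, \bsf \pi\, x_1^{d-1} & \text{if } \pi(1) \ne 1.
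    \end{cases}
  \end{equation}
  The symbol of $h$ is $(u_1 \dotsm u_n)^{d-1} \bsf' \pi$, where $\bsf' = \bsf$ in the first case and $\bsf' = \psi_{\pi(1)}^{d-1}(\bsf)$ in the second.  So these symbols span the degree $N$ part.  In both cases we can write
  \[
    h = x_1^{d-1} h' = h'' x_1^{d-1} \quad \text{with } h', h'' \in \cH_{\le N-d+1};
  \]
  in the first case, take $h'' = p\, \psi_1^{1-d}(\bsf) \pi$.  The relation $\chi = 0$ gives $x_1^d + x_1^{d-1} \bc_1 \in \cH_{\le d-2}$, and $\bc_1$ commutes with $x_1$.  Therefore
  \[
    (x_1 + \bc_1) h = (x_1^d + x_1^{d-1} \bc_1) h'
    \quad \text{and} \quad
    h (x_1 + \bc_1) = h'' (x_1^d + x_1^{d-1} \bc_1)
  \]
  both lie in $\cH_{\le N-1}$, where $\tr_\chi$ vanishes.  Since $\bc_1$ is even and $\nu(\bc_1) = (\psi^d)^{\otimes n}(\bc_1) = \bc_1$, we conclude that
  \[
    \tr_\chi(x_1 h) = -\tr_\chi(\bc_1 h) = -\tr_\chi(h \bc_1) = \tr_\chi(h x_1). \qedhere
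  \]
\end{proof}

\begin{rem} \label{rem:graded}
  Suppose, as in \cite{Sav20}, that $F$ is $\N$-graded, that $\tr$ has degree $-\delta$, and that $\bc_k$ has degree $k\delta$.  Give the $x_i$ degree $\delta$ and the permutations degree zero.  Then all the defining relations of $\cH$ are homogeneous, and $\tr_\chi$ has degree $-nd\delta$ by \eqref{eq:trace}.  So $\cH$ is an $\N$-graded Frobenius superalgebra.
\end{rem}

By Example~\ref{eg:Savage} and Remark~\ref{rem:graded}, Theorems~\ref{theo:basis} and~\ref{theo:Frobenius} contain \cite[Th.~6.11 and Th.~6.15]{Sav20} in full.  The two conjectures of Kleshchev and Muth (see \cite[Cor.~6.12 and Cor.~6.16]{Sav20}) are the case where $F$ is purely even and symmetric, and $\chi$ is a product of factors $x_1 - \bc$ with $\bc \in (Z(F)^{\otimes n})^{S_n}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Future directions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

There are two natural settings outside the scope of \cite{Sav20} that we have not treated.

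\subsection{Odd trace maps}

Mendon\c{c}a has extended the definition of $\cA_n(F)$ to trace maps of either parity; see \cite[\S4]{Mor26}.  For an odd trace, the $x_i$ are odd and distinct ones anticommute.  We expect our arguments to adapt to this case, but we have not checked the signs.

\subsection{Quantum analogs}

The relations of the quantum affine wreath algebras of \cite{RS20} are homogeneous in the polynomial degree, so the filtration used here does not reduce these algebras to wreath products.  It would be interesting to find equally short proofs for their cyclotomic quotients.

\appendix
%%%%%%%%%%%%%%%%%%
\section{Notation}
%%%%%%%%%%%%%%%%%%

The symbol $\N$ denotes the nonnegative integers.  The table below collects the recurring notation.

\medskip

\begin{center}
  \begin{tabular}{lll}
    \toprule
    Notation & Meaning & Definition \\
    \midrule
    $F$, $\tr$, $\psi$ & Frobenius algebra, trace map, Nakayama automorphism & \S2.2 \\
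    $W$, $Q$ & $F^{\otimes n} \rtimes S_n$ and $(\kk[u] \ltimes F)^{\otimes n}$ & \S2.3 \\
    $G$, $G^{(d)}$ & $Q \rtimes S_n$ and its quotient by the $u_i^d$ & \S2.3 \\
    $N$, $\tau$ & top degree and trace map of $G^{(d)}$ & \S2.3 \\
    $\cA$ & affine wreath product algebra & Def.~\ref{def:affine} \\
    $J_k$ & Jucys--Murphy element & \eqref{eq:JM} \\
    $\chi$, $\chi_i$ & cyclotomic relation and its conjugates & \eqref{eq:chi}, \eqref{eq:chi_i} \\
    $I_m$ & $\sum_i \cA_{\le m} \chi_i$ & \eqref{eq:I} \\
    $\cH$, $\tr_\chi$ & cyclotomic quotient and its trace map & \eqref{eq:H}, \eqref{eq:trace} \\
    \bottomrule
  \end{tabular}
\end{center}

\end{document}
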